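# Exact Many-Body Theory of Charge Transfer at a Fermi-Level Crossing

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We solve the time-dependent Newns-Anderson model for an atom whose valence levels pass at a constant rate through the Fermi energy of a wide band. The atom has $N$ spin and orbital states with arbitrary energies and a common, constant width. Coulomb repulsion forbids double occupancy. Earlier treatments of the correlated problem truncate the number of particle-hole pairs, sum selected diagrams, or proceed numerically. We keep all pairs and obtain in closed form the joint distribution of the final atomic state and the energy left in the metal. The formula holds for every $N$, width, velocity and temperature, including slow passages through the Kondo regime. It gives exact yields of excited neutrals and shows that loss of memory is complete. All $1/N$ corrections to the final occupancies vanish, and the $1/N$ series for the dissipated energy is summed. The classical rate equations, previously justified at high temperature and low velocity, turn out to give the exact final distribution.

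PACS: 34.70.+e, 79.20.Rf, 72.15.Qm, 02.30.Ik

## I. INTRODUCTION

An ion leaving a metal surface can be neutralized when the weakening image potential lets its valence level fall through the Fermi energy. For spinless electrons and one orbital this is a one-body problem with a known solution [1,2]. For a level moving at constant speed, even the state left in the metal is known at zero temperature [3]. At positive temperature, Ponomarenko expressed the characteristic function of the deposited energy as a functional determinant and found three cumulants [4].

Spin and orbital degeneracy change the problem. The first electron to reach the atom blocks all others, and a slow atom passes through a mixed-valent regime and a Kondo regime before its state is fixed.

Marston *et al.* [5], extending work of Brako and Newns [6], treated these correlations with a $1/N$ expansion. They included level crossings and excited states, kept at most one particle-hole pair, and integrated the equations numerically. The truncation spoils loss of memory, and its error at $N=2$ could only be estimated. Later work added further sectors [7] and examined Kondo effects [8]. Other approaches use the non-crossing approximation [9,10], which reduces to rate equations at high temperature and low velocity [9], or mean-field theory [11]. Real-time Monte Carlo methods can treat given parameters numerically [12]. We know of no exact final-state distribution for a correlated level driven through a Fermi sea.

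Here we find one for the linear crossing. Let state $a$ have energy $\epsilon_a-\beta t$ and width $\Gamma$, and let $f$ be the Fermi function. The atom ends in state $a$ with probability

$$P_a=\int_{-\infty}^{\infty}dt\;\Gamma f(\epsilon_a-\beta t)\,\exp\Big[-\Gamma\sum_b\int_{-\infty}^{t}f(\epsilon_b-\beta t')\,dt'\Big].\tag{1.1}$$

This is the classical probability that the *first* electron captured enters $a$. Level broadening, re-emission, exchange scattering and Kondo screening are all present in the model, but their net effect on $P_a$ is zero. We also obtain the full spectrum of dissipated energy.

The idea is simple. For a linear sweep, shifting the levels is the same as delaying the crossing. Propagators with shifted levels obey an exchange relation, while delays are governed by the thermal equilibrium of the metal. Together these facts give a closed equation for the final distribution, and the wavefunction is never needed.

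Section (II) defines the model and section (III) solves it. Section (IV) treats loss of memory, excited states, ion fractions, dissipation and the rate equations. Section (V) lists what remains open.

## II. THE NEWNS-ANDERSON MODEL AT A LEVEL CROSSING

As in Ref. [5], the nucleus follows a prescribed path, the metal electrons are free, and charge transfer is resonant. We make three further assumptions.

1. The intra-atomic repulsion is infinite. The atomic states are the ion $|0\rangle$ and the neutrals $|a\rangle$, where $a=1,\dots,N$ labels spin and orbital together.
2. Each neutral state couples with the same strength to its own channel of metal electrons. This follows from symmetry for the spin states of one orbital. For different orbitals it is an idealization.
3. During the crossing the coupling is constant and the levels fall at a common rate $\beta>0$. For the image shift $e^2/4z$ and normal velocity $v$, the rate at the crossing distance $z_c$ is $\beta=e^2v/4z_c^2$.

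We set $\hbar=k_B=1$ and put the Fermi energy at zero. With $X_a=|a\rangle\langle0|$ and $n=\sum_a|a\rangle\langle a|$, the Hamiltonian is

$$\begin{aligned}
H(t)&=H_0-\beta t\,n+\sqrt{\frac{\Gamma}{2\pi}}\sum_a\int d\omega\,\hat g(\omega/D)\,\big[X_a c_{a\omega}+{\rm H.c.}\big],\\
H_0&=\sum_a\epsilon_a|a\rangle\langle a|+\sum_a\int d\omega\,(\epsilon_a+\omega)\,c^\dagger_{a\omega}c_{a\omega}.
\end{aligned}\tag{2.1}$$

A Klein factor has been absorbed into the band operators, so $X_a$ commutes with them. The function $\hat g$ cuts off the coupling at the bandwidth $D$. It is the Fourier transform of any smooth even probability density supported in $[-\frac12,\frac12]$.

At time $-\tau$ the atom is an ion and the metal is in equilibrium at temperature $T\ge0$. We seek the probability density $p_a(E)$ that at time $\tau$ the atom is in state $a$ and $H_0$ has changed by $E$. The energy left in the metal is then $Q=E-\epsilon_a$. (We write all measures as densities.)

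A complete crossing of a wide band means that the sweep range is much smaller than $D$, but much larger than the widths and the level shifts of order $\Gamma\ln D$. We therefore fix the units and all other parameters and take

$$D\to\infty,\qquad \tau=D^{\kappa},\qquad 0<\kappa<\tfrac16 .\tag{2.2}$$

The bound $\frac16$ is what our estimates require. The answer depends on neither $\kappa$ nor $\hat g$. No relation among $\Gamma$, $\beta$, $T$ and the $\epsilon_a$ is assumed.

## III. AN EXACT SOLUTION

We first place the method among related ones. The static version of Eq. (2.1) is solvable by the Bethe ansatz [13]. Integrability can survive special time dependences [14], and exact wavefunctions have recently been constructed for driven Kondo and related models [15,16]. To our knowledge these constructions have not produced final-state probabilities for a level crossing a Fermi sea.

We borrow three ideas. The exchange relation below is the graded Yang-Baxter relation of the quantum inverse scattering method [17]. Combining such a relation with the cyclic property of a trace follows Jimbo and Miwa's treatment of lattice models [18]. The short-time estimate in part B comes from the theory of rough paths [19]. Each is derived here in the form we need.

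Define

$$\eta=\frac{\Gamma}{\beta},\quad \nu=\eta T,\quad f_a(x)=f(\epsilon_a-x),\quad S(x)=\exp\Big[-\eta\sum_b\int_{-\infty}^x f_b\Big].\tag{3.1}$$

For $T>0$ this is $S(x)=\prod_b[1+e^{(x-\epsilon_b)/T}]^{-\nu}$. We write $z!$ for Euler's gamma function at $1+z$.

**Result.** *In the limit (2.2), the distributions $p_a$ converge weakly to distributions of combined weight one, given by*

$$\boxed{\;\int dE\,e^{iuE}p_a(E)=\frac{(\nu+iTu)!}{\nu!\,(iTu)!}\int dx\,e^{iux}\,\eta f_a(x)\,S(x).\;}\tag{3.2}$$

Setting $u=0$ gives Eq. (1.1). At $T=0$ the prefactor equals one.

For the derivation put $\delta=1/D$ and $\ell=\ln D$. Constants $C$ are independent of $D$. The sign $\approx$ means equality up to an error of norm $O(D^{-c})$ for some $c>0$, uniformly for bounded $u$. The vector $\Omega$ is the Fermi sea, or a purification of the thermal state, and $\langle\cdots\rangle$ is the expectation in $\Omega$. Indices $a,b,c$ run from $1$ to $N$, and $i,j,k,l$ from $0$ to $N$.

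In the interaction picture with respect to $H_0$,

$$H_I(t)=\epsilon(t)\,n+\sqrt\Gamma\sum_a[X_a\psi_a(t)+{\rm H.c.}],\qquad
\psi_a(t)=\int\frac{d\omega}{\sqrt{2\pi}}\,\hat g(\omega/D)e^{-i\omega t}c_{a\omega},\tag{3.3}$$

with $\epsilon(t)=-\beta t$. The fields obey $\{\psi_a(t),\psi_b^\dagger(t')\}=\delta_{ab}\,\rho(t-t')$, where $\rho$ is an even probability density supported in $|t|\le\delta$. Since they are Fermi fields,

$$\|H_I(t)\|\le C\delta^{-1/2}\ \ \text{for }|t|\le2\tau,\qquad \Big\|\int w(t)\psi_a(t)\,dt\Big\|^2\le\int|w|^2dt .\tag{3.4}$$

Write the propagator over a time interval $I$ as $U(I)=\sum_{ij}|i\rangle\langle j|\,M_{ij}(I)$. Each $M_{ij}$ acts on the metal and has norm at most one. Call $I$ *complete* if its ends lie within $O(\ell)$ of $-\tau$ and $\tau$. We prove Eq. (3.2) for any complete interval, and set $\Phi_a=M_{a0}(I)$.

Let $\alpha_u$ be the time translation $\psi_a(t)\to\psi_a(t+u)$. It multiplies by $e^{iuE}$ the part of $\Phi_a$ that changes $H_0$ by $E$. Hence

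$$G_a(u)\equiv\langle\Phi_a^\dagger\,\alpha_u(\Phi_a)\rangle=\int e^{iuE}p_a\,dE,\qquad
F_a(u)\equiv\langle\alpha_u(\Phi_a)\,\Phi_a^\dagger\rangle=\int e^{iuE}q_a\,dE,\tag{3.5}$$

where the second equation defines $q_a\ge0$. Both distributions contain the same squared matrix elements. They carry the thermal weights of the initial and the final metal state respectively, so

$$q_a(E)=e^{(\epsilon_a-E)/T}p_a(E).\tag{3.6}$$

This is the Kubo-Martin-Schwinger condition. At $T=0$ it says that $p_a$ vanishes for $E<\epsilon_a$ and $q_a$ vanishes for $E>\epsilon_a$. We now derive a second relation between $p_a$ and $q_a$.

### A. The Exchange Relation

Introduce two copies of the atom, with hopping operators $x_a=X_a\otimes1$ and $y_a=(-1)^n\otimes X_a$. Hopping operators of different copies anticommute. Let $H_1(t)$ and $H_2(t)$ be Eq. (3.3) for the two copies, with the same metal fields and with levels $\epsilon(t)+\beta u$ and $\epsilon(t)$. They generate separate propagators $U_1$ and $U_2$.

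Let $\Pi|i,k\rangle=\pm|k,i\rangle$, with the minus sign when both copies are neutral. Conjugation by $\Pi$ interchanges $x_a$ with $y_a$ and $n_1$ with $n_2$. With $m=n_1-n_2$ we have

$$\sum_a(x_ay_a^\dagger+x_a^\dagger y_a)=\sum_a\big(|a,0\rangle\langle0,a|-|0,a\rangle\langle a,0|\big)=m\Pi ,$$

and therefore

$$[H_1(t),H_2(t')]=\Gamma\rho(t-t')\,m\Pi .\tag{3.7}$$

Duhamel's formula, used twice, bounds $\|[U_1(I),U_2(J)]\|$ by the integral of the norm of Eq. (3.7) over $I\times J$. If the intervals do not overlap, this is $O(\delta)$. Taking matrix elements gives the *locality* property

$$M_{ij}(I)M_{kl}(J)=\pm M_{kl}(J)M_{ij}(I)+O(\delta).\tag{3.8}$$

The minus sign occurs only if both factors change the atomic charge.

Now cut a complete interval into blocks of length $h$ of order $\delta^{5/6}$. Let $B_1,B_2$ be the two propagators for one block. By Eq. (3.4), the Dyson expansion of $B_1B_2$ may be stopped at second order with error $O(h^3\delta^{-3/2})=O(\delta)$.

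Write the two levels as their mean $\pm\beta u/2$. The level difference contributes $-\frac{i}{2}h\beta u\,m$ at first order and $O(h^2\delta^{-1/2})=O(\delta)$ at second order. In the remaining terms both copies have the mean level. Their sum commutes with $\Pi$, except for half the commutator of the two first-order terms. By Eq. (3.7) this exception equals $-\frac12h\Gamma m\Pi+O(\delta)$, and it changes sign in $B_2B_1$. Thus, with $R=\beta u-i\Gamma\Pi$,

$$B_1B_2=B_s-\tfrac{ih}{2}\,mR+O(\delta),\qquad B_2B_1=B_s-\tfrac{ih}{2}\,mR^\dagger+O(\delta),$$

where $B_s$ commutes with $\Pi$. Since $\Pi m=-m\Pi$, we have $Rm=mR^\dagger$. Consequently $RB_1B_2=B_2B_1R+O(\delta)$.

By locality, $U_1U_2$ equals the ordered product of the factors $B_1B_2$, with error $O(\delta)$ per block. The same holds for $U_2U_1$ and $B_2B_1$. There are $O(\tau\delta^{-5/6})$ blocks, so

$$RU_1U_2=U_2U_1R+O(\tau\delta^{1/6}).$$

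Let $\Phi_a^u$ denote $\Phi_a$ with the level raised by $\beta u$. The matrix element between $\langle a,b|$ and $|0,0\rangle$, divided by $\beta$, is

$$u\,\Phi_a^u\Phi_b+i\eta\,\Phi_b^u\Phi_a+(u-i\eta)\,\Phi_b\Phi_a^u\approx0 .\tag{3.9}$$

### B. The Ends of the Sweep

An *end window* is an interval $J$ of length $r=O(\ell)$ lying within $O(\ell)$ of $-\tau$ or $\tau$. Near $-\tau$ we call the ion stable and the neutrals unstable. Near $\tau$ the names are reversed. We claim that

$$U(J)|j,\Omega\rangle\approx e^{i\theta}|j,\Omega\rangle\qquad(j\text{ stable}),\tag{3.10}$$

with a phase $\theta$ independent of $j$, and that

$$\|M_{ij}(J)\Omega\|,\ \|M_{ji}(J)^\dagger\Omega\|\le e^{-\Gamma r/2}+O(D^{-c})\qquad(i\text{ unstable, any }j).\tag{3.11}$$

The proof is unaffected by a bounded level shift $\beta u$.

*Short-time expansion.* Remove the term $\epsilon(t)n$ by replacing $\psi_a$ with $\chi_a=e^{i\phi(t)}\psi_a$, where $\dot\phi=\epsilon$. This changes the $M_{ij}$ only by phases that depend on the charges. On an interval of length $h$, write $U=1+A+Y+Z$, where $A$ and $Y$ are the first two Dyson terms. For small $h\ell$,

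$$\|A\|\le Ch^{1/2},\qquad\|Y\|\le Ch\ell,\qquad\|Z\|\le K(h\ell)^{3/2},\tag{3.12}$$

with a constant $K$. The first bound follows from Eq. (3.4), as do the other two when $h\le\delta$. Joining two adjacent intervals of length $h$ gives

$$Y=Y'+Y''+A''A',\qquad Z=Z'+Z''+\big[(U''-1)(U'-1)-A''A'\big].$$

Each doubling therefore increases the bound on $\|Y\|/h$ by a constant. There are $O(\ell)$ doublings, which proves the second bound. If the third holds for both halves and $K(h\ell)^{1/2}\le1$, the bracket is at most $C'(h\ell)^{3/2}$, with $C'$ independent of $K$. The third bound then survives the doubling once $K$ is chosen so that $2K+C'\le2^{3/2}K$.

*One block.* Cut $J$ into $O(\ell\tau^{1/3})$ equal blocks of length $h\le\tau^{-1/3}$, and put $\sigma=\ell^{3/2}\tau^{-1/2}$. Up to $O(\sigma)$, the block propagator $B$ has elements

$$B_{a0}=-i\sqrt\Gamma\,\xi_a,\quad B_{0a}=-i\sqrt\Gamma\,\xi_a^\dagger,\quad B_{ab}=\delta_{ab}-\Gamma Y_{ab},\quad B_{00}=1-\Gamma Y_0,$$

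where

$$\xi_a=\int\chi_a\,dt,\qquad Y_{ab}=\iint_{t>t'}\chi_a(t)\chi_b^\dagger(t'),\qquad Y_0=\sum_a\iint_{t>t'}\chi_a^\dagger(t)\chi_a(t').$$

Consider the end near $\tau$. Let $s(\omega)\le h$ be the supremum of $|\int e^{i\phi-i\omega t}dt|$ over subintervals of the block. Here $\dot\phi$ is monotone and below $-\beta\tau/2$. Integration by parts gives $s(\omega)\le C/(\tau+|\omega|)$ for $\omega\ge-\beta\tau/4$. Empty modes at lower $\omega$ have exponentially small weight. Hence

$$\int d\omega\,[1-f(\epsilon_a+\omega)]\,s(\omega)^2\le C/\tau .\tag{3.13}$$

It follows at once that $\|\xi_a^\dagger\Omega\|^2\le C/\tau$.

The operator $Y_{ab}$ has the form $\iint k(\omega,\omega')c_{a\omega}c^\dagger_{b\omega'}$. Wick's theorem, Parseval's identity in $\omega$, and Eq. (3.13) give

$$\|(Y_{ab}-\langle Y_{ab}\rangle)\Omega\|^2\le\iint|k|^2\,[1-f(\epsilon_b+\omega')]\le Ch/\tau .$$

The same argument, with Parseval's identity always applied to the hole frequency, covers $Y_{ab}^\dagger$, $Y_0$ and $Y_0^\dagger$. All these operators may thus be replaced by their means when they act on $\Omega$.

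The means are $O(h\ell)$ by Eq. (3.12), and $\langle Y_{ab}\rangle=0$ for $a\ne b$. Because $\{\xi_a,\xi_a^\dagger\}=h+O(\tau\delta)$,

$$2\,{\rm Re}\langle Y_{aa}\rangle=\|\xi_a^\dagger\Omega\|^2=O(1/\tau),\qquad 2\,{\rm Re}\langle Y_0\rangle=\sum_a\|\xi_a\Omega\|^2=Nh+O(1/\tau).$$

Also, since $|k(\omega,\omega)|\le hs(\omega)$,

$$|\langle Y_{aa}\rangle-\langle Y_{bb}\rangle|\le h\int d\omega\,|f(\epsilon_a+\omega)-f(\epsilon_b+\omega)|\,s(\omega)\le C/\tau .$$

Near $-\tau$, filled and empty modes exchange roles. There $\|\xi_a\Omega\|^2$ and ${\rm Re}\langle Y_0\rangle$ are $O(1/\tau)$, while $2\,{\rm Re}\langle Y_{aa}\rangle=h+O(1/\tau)$.

At either end we conclude the following, up to $O(\sigma)$. The block multiplies every stable $|j,\Omega\rangle$ by one common phase. For unstable $i$,

$$B_{ij}\Omega=\delta_{ij}z_i\Omega,\qquad B_{ji}^\dagger\Omega=\delta_{ij}z_i^*\Omega,\qquad|z_i|\le e^{-\Gamma h/2}.$$

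*The whole window.* Multiplying the unitary blocks gives Eq. (3.10), with total error $O(\sigma\ell\tau^{1/3})=O(\ell^{5/2}\tau^{-1/6})$. For Eq. (3.11), append a later block, so that $M_{ij}\Omega$ becomes $\sum_kB_{ik}M_{kj}\Omega$. Locality lets $B_{ik}$ act on $\Omega$ first, which gives $z_iM_{ij}\Omega+O(\sigma)$. Iteration proves the first bound. Adding earlier blocks to $M_{ji}^\dagger$ proves the second in the same way.

### C. A Closed Equation

Split a final window of length $\ell$ from a complete interval. By locality its factor may act on $\Omega$ first, and Eq. (3.11) applies. Do the same for the adjoint with an initial window. For the complete interval this gives

$$M_{00}\Omega\approx0,\qquad M_{ab}^\dagger\Omega\approx0.\tag{3.14}$$

Unitarity reads $\sum_b\Phi_b^\dagger\Phi_b=1-M_{00}^\dagger M_{00}$ and $\Phi_b\Phi_a^\dagger=\delta_{ab}-\sum_cM_{bc}M_{ac}^\dagger$. Therefore

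$$\sum_b\Phi_b^\dagger\Phi_b\,\Omega\approx\Omega,\qquad\Phi_b\Phi_a^\dagger\,\Omega\approx\delta_{ab}\,\Omega.\tag{3.15}$$

Next, lengthen the interval by an end window $J$. Depending on the end, $\Phi_a$ becomes

$$\sum_bM_{ab}(J)\Phi_b+M_{a0}(J)M_{00}\qquad\text{or}\qquad\Phi_aM_{00}(J)+\sum_bM_{ab}M_{b0}(J).$$

Note that Eq. (3.10) implies $U(J)^\dagger|j,\Omega\rangle\approx e^{-i\theta}|j,\Omega\rangle$. When these expressions or their adjoints act on $\Omega$, the second terms are negligible by Eqs. (3.10) and (3.14). In the first terms the factor from $J$ conserves charge and can be moved onto $\Omega$. Thus $\Phi_a\Omega$ is multiplied by $e^{i\theta}$ and $\Phi_a^\dagger\Omega$ by $e^{-i\theta}$.

We now use the linearity of the sweep. Since $\epsilon(t)+\beta u=\epsilon(t-u)$, the operators $\Phi_a^u$ and $\alpha_u(\Phi_a)$ come from the same Hamiltonian, on the intervals $I$ and $I+u$. Comparing each with the intersection of these intervals gives

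$$\langle\Phi_a^\dagger\Phi_a^u\rangle\approx e^{i\vartheta}G_a(u),\qquad\langle\Phi_a^u\Phi_a^\dagger\rangle\approx e^{i\vartheta}F_a(u),\tag{3.16}$$

with one phase $\vartheta(u,D)$ for all $a$.

Multiply Eq. (3.9) by $\Phi_b^\dagger$ on the left and by $\Phi_a^\dagger$ on the right, sum over $b$, and take the expectation. Equation (3.15) removes two operators from each term, and the phase in Eq. (3.16) factors out. The result is

$$u\,G_a(u)+i\eta\sum_bG_b(u)+(u-i\eta)F_a(u)\approx0.\tag{3.17}$$

Before taking the limit we must show that no weight escapes to infinite energy. Let $d(u)={\rm Im}[\sum_bG_b-F_a]$ for $u>0$. Equation (3.17) gives $|d(u)|\le C(u+D^{-c})$, a bound that is trivial for $u\ge1$. Equation (3.4) gives $\|\alpha_u(U)-U\|\le CuD^{1/2}$ for $u\le1$, so also $|d(u)|\le CuD^{1/2}$. Use the second bound for $u<1/D$ and the first elsewhere. For $L\ge1$,

$$\int dE\,\arctan(E/L)\Big[\sum_bp_b-q_a\Big]=\int_0^\infty\frac{du}{u}\,e^{-Lu}\,d(u)\le\frac CL+o(1).$$

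The negative contributions on the left come from $p_b$ at $E<0$ and from $q_a$ at $E>0$. By Eq. (3.6) they are $O(1/L)$. So the weight of $p_a$ and $q_a$ outside $[-L,L]$ is at most $C/L+o(1)$.

Every sequence $D\to\infty$ therefore has a subsequence along which the distributions converge weakly with no loss of weight. By Eq. (3.15) the limit has $\sum_a\int p_a=1$. It obeys Eq. (3.6) and the Fourier transform of Eq. (3.17):

$$\frac{d}{dE}(p_a+q_a)=\eta\Big(q_a-\sum_bp_b\Big).\tag{3.18}$$

It remains to show that these conditions force Eq. (3.2). All subsequences then have the same limit, which proves convergence.

### D. Solution of the Equation

By Eq. (3.18), $p_a+q_a$ is an integrable function of bounded variation. In particular neither distribution contains a delta function.

At $T=0$, take $E>\epsilon_a$ and integrate Eq. (3.18) from $E$ to infinity. This gives $p_a=\eta f_a\tilde S$ with $\tilde S(E)=\int_E^\infty\sum_bp_b$. Then $\tilde S'=-\eta\sum_bf_b\tilde S$ and $\tilde S(-\infty)=1$, so $\tilde S=S$. This is Eq. (3.2).

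For $T>0$, let $\Theta(y)=(1-e^{y/T})^\nu$ for $y<0$ and $\Theta(y)=0$ otherwise. Then $\mu=-\Theta'$ is a probability density, and

$$e^{-y/T}\mu=\mu+\eta\Theta,\qquad\int dy\,e^{iuy}\mu(y)=\frac{\nu!\,(iTu)!}{(\nu+iTu)!}.\tag{3.19}$$

Define the convolutions $\pi_a=\mu*p_a$ and $\tilde S=\Theta*\sum_bp_b$. Convolving Eq. (3.18) with $\Theta$ gives

$$\pi_a+(\mu+\eta\Theta)*q_a=\eta\tilde S .$$

By Eqs. (3.6) and (3.19), the second term equals $e^{(\epsilon_a-x)/T}\pi_a(x)$. Hence $\pi_a=\eta f_a\tilde S$. Since $\tilde S'=-\sum_b\pi_b$ and $\tilde S(-\infty)=1$, we again have $\tilde S=S$. Thus

$$\mu*p_a=\eta f_aS .$$

The Fourier transform of this equation is Eq. (3.2), which completes the proof.

## IV. CONSEQUENCES FOR CHARGE TRANSFER

All statements in this section refer to the model of section (II). Moments are those of the limiting distribution.

### A. Loss of Memory

Let the atom start in any state $|j\rangle$ at some time before $-\tau$, with the metal in equilibrium. Until $-\tau$, allow arbitrary time-dependent levels and bounded time-dependent couplings. This period may include the inbound leg and the turning point. Then the final probabilities are still those of Eq. (1.1).

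To see this, let $V_i$ be the metal operator that takes $j$ to $i$ by the time $-\tau+\ell$. Let $\Phi_a$ refer to the rest of the sweep, which is a complete interval. Locality still holds, because the commutator in Eq. (3.7) remains bounded by $C\rho(t-t')$. Applied to the window $[-\tau,-\tau+\ell]$, Eq. (3.11) then gives $V_b\Omega\approx0$ for every neutral $b$. Up to a negligible error, the final probability is

$$\|\Phi_aV_0\Omega\|^2\approx\sum_i\|\Phi_aV_i\Omega\|^2\approx\sum_i\|V_i\Phi_a\Omega\|^2=\|\Phi_a\Omega\|^2\to P_a .$$

With all particle-hole pairs kept, neither the initial atomic state nor the earlier excitation of the metal affects the outcome. This confirms, for the present model, an expectation of Ref. [5].

### B. Excited Neutrals

Take $N_0$ ground states, and $N_1$ excited states an energy $\Delta$ above them. At $T=0$, Eq. (1.1) gives the excited fraction

$$P^*=\frac{N_1}{N_0+N_1}\,e^{-N_0\Gamma\Delta/\beta}.\tag{4.1}$$

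Since $\beta\propto v$, the yield follows an $e^{-v_0/v}$ law at all velocities, with a statistical prefactor. For $T>0$ and any level scheme,

$$P_a=\nu\int_0^\infty\frac{dy}{y+e^{\epsilon_a/T}}\prod_b\big(1+y\,e^{-\epsilon_b/T}\big)^{-\nu}.\tag{4.2}$$

This interpolates between equal populations for a fast atom ($\nu\to0$) and Boltzmann populations for a slow one ($\nu\to\infty$). The ratio $\Gamma/T$, which controls the equilibrium Kondo effect, does not enter separately.

### C. Positive Versus Negative Ions

A particle-hole transformation of one channel preserves the thermal state. The solution therefore also holds when some of the states $a$ are reached from $|0\rangle$ by removing an electron.

Let $|0\rangle$ be a closed-shell neutral atom approaching a surface of work function $W$. Give it $N_+$ positive-ion states with ionization energy $E_I$, and $N_-$ negative-ion states with affinity $E_A$. Their energies are $E_I-W$ and $W-E_A$, and the image potential lowers both at the same rate. If $2W>E_I+E_A$, the negative fraction after a complete crossing at $T=0$ is

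$$P^-=\frac{N_-}{N_++N_-}\exp\big[-N_+\Gamma\,(2W-E_I-E_A)/\beta\big],\tag{4.3}$$

and $P^+=1-P^-$. At lower work function the two charges exchange roles.

### D. Dissipation and the 1/N Expansion

For $N$ degenerate states, Eq. (3.2) is a beta integral and can be inverted. The energy left in the metal has the density

$$p(Q)=\frac{((N+1)\nu)!}{T\,\nu!\,(N\nu-1)!}\;\frac{e^{(1+\nu)Q/T}}{\big(1+e^{Q/T}\big)^{1+(N+1)\nu}}.\tag{4.4}$$

At $T=0$ this becomes $N\eta\,e^{-N\eta Q}$ for $Q>0$. With $\Psi$ the digamma function, the cumulants are

$$\langle\!\langle Q^k\rangle\!\rangle=T^k\big[\Psi^{(k-1)}(1+\nu)+(-1)^k\,\Psi^{(k-1)}(N\nu)\big].\tag{4.5}$$

There are two independent checks. For a slow sweep, $\langle Q\rangle\to-T\ln N$, the reversible heat needed to create an $N$-fold degenerate state. For $N=1$, the first three cumulants are $1/\eta$, $\;\eta^{-2}+2T^2\Psi'(1+\nu)$ and $2/\eta^3$. These are the values obtained from a free-fermion determinant in Ref. [4].

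In the expansion of Refs. [5,6], the spin degeneracy $N_s$ grows with $N_s\Gamma$ held fixed. After a sum over spin, the integral in Eq. (3.2) depends only on this product. The entire dependence on $N_s$ lies in the prefactor, through $\nu\propto1/N_s$. Three conclusions follow.

1. The final orbital occupancies have no $1/N_s$ corrections at any temperature.
2. At $T=0$ the energy spectrum has none either. It equals the Demkov-Osherov result [1] for the sectors with no particle-hole pair.
3. At $T>0$ the correction to the mean energy is
$$T[\Psi(1+\nu)-\Psi(1)]=T\sum_{k\ge1}(-1)^{k+1}\zeta(k+1)\,\nu^k .$$
This $1/N_s$ series converges if and only if $\Gamma T<\beta$. The left side is valid in all cases.

### E. The Rate Equations

The rate equations of Langreth and Nordlander [9] describe captures at rate $\Gamma f_a$ and emissions at rate $\Gamma(1-f_a)$, evaluated at $x=\beta t$. A capture adds $x$ to $E$, and an emission subtracts $x$. This classical process, started as an ion at $x=-\infty$, has exactly the final distribution (3.2).

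At $T=0$ this is immediate, because the first capture is final. For $T>0$ put $z=iu$. Let $\mathcal G_i(x)$ be the sum of $e^{zE}$ over histories that are in state $i$ at $x$, each weighted by its probability. Let $\mathcal F_i(x)$ include the extra weight $e^{-Q/T}$. Then

$$\begin{aligned}
\mathcal G_0'&=\eta\sum_a\big[e^{-zx}(1-f_a)\mathcal G_a-f_a\mathcal G_0\big],&
\mathcal G_a'&=\eta\big[e^{zx}f_a\mathcal G_0-(1-f_a)\mathcal G_a\big],\\
\mathcal F_0'&=\eta\sum_af_a\big[e^{-zx}\mathcal F_a-\mathcal F_0\big],&
\mathcal F_a'&=\eta(1-f_a)\big[e^{zx}\mathcal F_0-\mathcal F_a\big].
\end{aligned}$$

The second system does not increase $\max_i|\mathcal F_i|$, so its history sum is bounded. It has only one bounded solution with $\mathcal F_0(-\infty)=1$. Indeed, a bounded solution obeys $|\mathcal F_a(x)|\le\sup_{y\le x}|\mathcal F_0(y)|$, and $f_a$ is integrable at $-\infty$, so Gronwall's inequality applies to the difference of two solutions.

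With $\Sigma=e^{zx}\mathcal G_0+\sum_b\mathcal G_b$ we have $\Sigma'=ze^{zx}\mathcal G_0$. Substitution then shows that this solution is

$$\mathcal F_a=\frac{\eta\Sigma-z\mathcal G_a}{\eta+z},\qquad\mathcal F_0=\frac{\eta e^{-zx}\Sigma+z\mathcal G_0}{\eta+z}.$$

As $x\to\infty$, $\mathcal G_0\to0$ and the first relation becomes Eq. (3.17) with equality. Equation (3.6) holds by construction, so section (III D) gives Eq. (3.2).

This agreement concerns the final state only. At intermediate times the rate equations omit both broadening and screening.

## V. CONCLUSION

Equation (3.2) solves the correlated linear crossing for any degeneracy, level scheme, width, velocity and temperature. For this problem it replaces the truncated equations of Ref. [5] by a closed formula. It also shows that both the lowest order of the $1/N$ expansion and the rate equations are exact for final occupancies far outside their apparent ranges of validity. Equations (4.1) to (4.5) provide benchmarks for numerical methods in the mixed-valent and Kondo regimes.

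Several features of real collisions lie outside the solution.

(1) The coupling to a real surface decays with distance. That decay lets some ions survive, whereas a complete crossing at constant width always changes the charge. We have not found the survival probability. When $\Gamma$ varies, a delay is no longer equivalent to a level shift, and Eq. (3.16) fails.

(2) Unequal widths, orbitals sharing one channel, and finite repulsion all alter the commutator (3.7). Can their effects be expanded about the present solution?

(3) A slow atom acquires its final state over a short stretch of its path. Does Eq. (4.2), with a suitably renormalized $\eta$, describe nearly degenerate levels on a general slow trajectory?
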